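# The exact strength of Baire's grand theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Notaro proved that Baire's characterization of Baire class 1 functions, asserted for all separable metrizable domains, is equivalent to a weak form of the Hurewicz separation property. He conjectured that it is consistent with ZF + DC without large cardinals. We refute this by showing that it is equivalent to the full Hurewicz separation property. In ZFC we determine exactly when Baire's characterization holds on coanalytic domains. For Borel functions it has the strength of an inaccessible cardinal, and for arbitrary functions that of a Mahlo cardinal. This also answers, for the Baire space, a question of Schlicht and Sziráki on the open dihypergraph dichotomy. Finally, we extend Notaro's game theorems to arbitrary metric spaces.

## 1. Introduction

A function $f:X\to Y$ is *Baire class 1* if preimages of open sets are $F_\sigma$. We say that $f$ has **(PC)** if $f|K$ has a point of continuity for every nonempty compact $K\subseteq X$.

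For $X$ Polish and $Y$ separable metrizable, Baire's grand theorem says that these two properties are equivalent [Ke, 24.15]. So, for separable metrizable $X$ and $Y$, (PC) means that $f$ is Baire class 1 on every compact set. For separable metrizable $X$, consider the statement

> **GBT$(X)$:** every function with (PC) from $X$ to a separable metrizable space is Baire class 1.

**GBT** asserts this for all such $X$. We call a space coanalytic, $\mathbf\Sigma^1_2$ or projective if it is homeomorphic to such a subset of a Polish space. We write $\mathcal N=\omega^\omega$, and $N_s$ for the basic open set given by a finite sequence $s$.

### Previous results

Gerlits and Laczkovich [GL, Theorem 2] proved that a real function with (PC) on an analytic space is Baire class 1.

Building on Carroy [Ca] and Kiss [Ki], Notaro [N] introduced a game $G(f)$. Players I and II alternate. I plays nonempty open sets $U_0\supseteq U_1\supseteq\cdots$ in $X$, and II plays points $y_n\in\operatorname{ran}f$. The sets $U_n$ *converge* to $x$ if they form a local base at $x$. Player I wins if they converge to some $x$ and $y_n\not\to f(x)$.

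For separable metrizable spaces, Notaro proved that II has a winning strategy iff $f$ is Baire class 1, and that I has one iff (PC) fails. Thus GBT is equivalent to the determinacy of all these games.

A set *separates $A$ from $B$* if it contains $A$ and misses $B$. The next two statements concern all disjoint $A,B\subseteq\mathcal N$ such that no $F_\sigma$ set separates $A$ from $B$.

> **HSP:** there is a Cantor set $C\subseteq A\cup B$ with $C\cap B$ countable and dense in $C$.
>
> **WHSP:** there is a Cantor set $C\subseteq A\cup B$ with both $C\cap A$ and $C\cap B$ dense in $C$.

HSP implies WHSP, and it holds in Solovay's model [DT]. Notaro proved that GBT is equivalent to WHSP [N, Theorem 3.4], and observed that GBT$(X)$ fails for a coanalytic $X$ if $V=L$. He conjectured that ZF + DC + GBT is consistent relative to ZF. He also asked whether his game theorems hold for nonseparable domains.

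We also consider two dichotomies for a set $X\subseteq\mathcal N$. Given a family $\mathcal F$ of closed subsets of $\mathcal N$, call a set *$\mathcal F$-small* if countably many members of $\mathcal F$ cover it.

> **Cov$(X,\mathcal F)$:** either $X$ is $\mathcal F$-small, or $X$ contains a $G_\delta$ subset of $\mathcal N$ that is not $\mathcal F$-small.

**Cov$(X)$** asserts this for all $\mathcal F$. Solecki [So] proved Cov$(X)$ for analytic $X$, and for $\mathbf\Sigma^1_2$ sets $X$ assuming that every set of reals has a sharp.

> **ODD$(X)$:** let $H\subseteq X^\omega$ be a box-open set of nonconstant sequences. Then either $X$ is a countable union of *independent* sets (sets $Z$ with $Z^\omega\cap H=\emptyset$), or there is a continuous $\varphi:\mathcal N\to X$ with $\prod_n\varphi(N_{s^\frown n})\subseteq H$ for all $s\in\omega^{<\omega}$.

This is the open dihypergraph dichotomy. Carroy, Miller and Soukup proved it for analytic $X$ [CMS, Theorem 1.1]. Schlicht and Sziráki proved that, after the Lévy collapse of a Mahlo cardinal to $\omega_1$, it holds for every $X$ definable from a countable sequence of ordinals [SS, Theorem 1.4(2)]. They left open whether the Mahlo cardinal is necessary.

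### New results

**Theorem A** (ZF + DC). *GBT is equivalent to HSP. Hence GBT implies the perfect set property for all sets of reals, and ZF + DC + GBT is equiconsistent with ZFC plus an inaccessible cardinal.*

In particular, ZF + DC + GBT proves Con(ZF). By Gödel's second incompleteness theorem, the conjectured relative consistency cannot be proved unless this theory is inconsistent.

**Theorem B** (ZFC). *The following are equivalent.*

1. *Every Borel function with (PC) from a $\mathbf\Sigma^1_2$ space to a separable metrizable space is Baire class 1.*
2. *The same holds for characteristic functions of relatively $F_\sigma$ subsets of coanalytic spaces.*
3. *$\mathcal P(\omega)\cap L[a]$ is countable for every $a\subseteq\omega$.*

For arbitrary functions, the real $a$ must be replaced by a set of reals. As usual, $L[S]$ denotes constructibility relative to the predicate $S$, so $S\cap L[S]\in L[S]$, but $S$ itself need not belong to $L[S]$.

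**Theorem C** (ZFC). *The following are equivalent.*

1. *GBT$(X)$ holds for every coanalytic $X$.*
2. *GBT$(X)$ holds for every $\mathbf\Sigma^1_2$ space $X$.*
3. *Cov$(X)$ holds for every coanalytic (equivalently, every $\mathbf\Sigma^1_2$) set $X\subseteq\mathcal N$.*
4. *ODD$(X)$ holds for every coanalytic (equivalently, every $\mathbf\Sigma^1_2$) set $X\subseteq\mathcal N$.*
5. *$\mathcal P(\omega)\cap L[S]$ is countable for every $S\subseteq\mathcal P(\omega)$.*

*These statements imply that $\omega_1$ is Mahlo in $L$. Each is equiconsistent with a Mahlo cardinal, and so is "GBT$(X)$ for all projective $X$".*

So the Mahlo cardinal in the theorem of Schlicht and Sziráki is necessary, already for coanalytic subsets of $\omega^\omega$. Their question also covers $\kappa^\kappa$ for uncountable $\kappa$, which we do not treat.

Say that a map $f:X\to Y$ between metric spaces has **(CO)** if, for each $\varepsilon>0$, the space $X$ is a countable union of closed sets $F$ such that $f|F$ has oscillation at most $\varepsilon$ at each point of $F$.

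**Theorem D** (ZFC). *Let $f:X\to Y$ be a map between arbitrary nonempty metric spaces.*

1. *I has a winning strategy in $G(f)$ iff $f$ fails (PC).*
2. *II has a winning strategy in $G(f)$ iff $f$ has (CO). If $Y$ is separable, this holds iff $f$ is Baire class 1.*

## 2. From weak separation to full separation

In this section we work in ZF + DC. The conclusion of WHSP is symmetric in $A$ and $B$. We break the symmetry by adding a coordinate that makes the second set relatively $F_\sigma$.

Put
$$Q_n=\{w\in3^\omega: w(i)\ne2\text{ for all }i\ge n\},\qquad Q=\bigcup_nQ_n,\qquad P=3^\omega\setminus Q.$$
The sets $Q_n$ are closed and increasing, and $P$ is a dense $G_\delta$. For $w\in Q$, let $\operatorname{tail}(w)\in2^\omega$ be the part of $w$ after its last 2, or $w$ itself if it contains no 2.

**Lemma 2.1.** *Let $A,B\subseteq\mathcal N$ be disjoint, and let $R\subseteq\mathcal N\times2^\omega$ have projection $B$. Define subsets of $\mathcal N\times3^\omega$ by*
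$$A^*=A\times P,\qquad B^*=\{(x,w)\in\mathcal N\times Q:(x,\operatorname{tail}(w))\in R\}.$$

*(a) If an $F_\sigma$ set separates $A^*$ from $B^*$, then an $F_\sigma$ set separates $A$ from $B$.*

*(b) Suppose that $K\subseteq A^*\cup B^*$ is nonempty and compact, and that both $K\cap A^*$ and $K\cap B^*$ are dense in $K$. Then there is a Cantor set $C\subseteq A\cup B$ with $C\cap B$ countable and dense in $C$.*

*Proof.* (a) Let $A^*\subseteq\bigcup_nF_n$, where each $F_n$ is closed and misses $B^*$. For $s\in3^{<\omega}$, the set
$$F_{n,s}=\{x\in\mathcal N:\{x\}\times N_s\subseteq F_n\}$$
is closed. If $x\in A$, the closed sections $(F_n)_x$ cover $P$, so one of them has nonempty interior in $3^\omega$. Thus $x$ lies in some $F_{n,s}$.

If $x\in B$, take $r$ with $(x,r)\in R$. Then $(x,s^\frown2^\frown r)\in B^*$ for every $s$, so $x$ lies in no $F_{n,s}$. Hence $\bigcup_{n,s}F_{n,s}$ separates $A$ from $B$.

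(b) Let $\pi:K\to\mathcal N$ be the projection, and let $K_n=K\cap(\mathcal N\times Q_n)$. Then $K\cap B^*=\bigcup_nK_n$. We construct relatively clopen sets $U_s\subseteq K$ and points $d_s\in U_s\cap B^*$, for $s\in2^{<\omega}$, such that:

* $d_{s0}=d_s$;
* $U_{s0}$ and $U_{s1}$ are subsets of $U_s$ of diameter at most $2^{-|s|}$, with disjoint projections;
* $U_{s1}\cap K_{|s|}=\emptyset$.

Start with $U_\emptyset=K$ and any $d_\emptyset\in K\cap B^*$. Given $U_s$ and $d_s$, the relatively open set
$$U_s\setminus\big(K_{|s|}\cup\pi^{-1}\{\pi(d_s)\}\big)$$
contains $U_s\cap A^*$, because $\pi(d_s)\in B$. So it is nonempty and contains a point $d_{s1}\in B^*$. Sufficiently small clopen neighbourhoods of $d_s$ and $d_{s1}$ serve as $U_{s0}$ and $U_{s1}$.

For $z\in2^\omega$, let $e(z)$ be the unique point of $\bigcap_nU_{z|n}$. Then $\pi\circ e$ is continuous and injective. If $z$ is eventually zero, then $e(z)$ is some $d_s$, so $\pi e(z)\in B$. Otherwise $e(z)$ lies in no $K_n$, so $\pi e(z)\in A$. Take $C=\pi e(2^\omega)$. ∎

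**Proof of Theorem A.** Assume WHSP, and let $A,B$ be disjoint sets such that no $F_\sigma$ set separates $A$ from $B$. Take $R=B\times2^\omega$. By Lemma 2.1(a), no $F_\sigma$ set separates $A^*$ from $B^*$. Since $\mathcal N\times3^\omega$ is homeomorphic to $\mathcal N$, WHSP gives a set $K$ as in Lemma 2.1(b), and that lemma gives the conclusion of HSP.

Thus WHSP and HSP are equivalent. By [N, Theorem 3.4], both are equivalent to GBT.

The remaining assertions are known consequences of HSP (see [N, Fact 3.3]). Suppose that $A\subseteq\mathcal N$ contains no Cantor set. A cocountable subset of a Cantor set contains a Cantor set, so HSP applied to $A$ and $\mathcal N\setminus A$ shows that $A$ is $F_\sigma$. Hence $A$ is countable. Under DC, the perfect set property implies that $\omega_1$ is inaccessible in $L$ [Ka, 11.4 and 11.5]. Conversely, HSP holds in Solovay's model [DT, Theorem 4.1]. ∎

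## 3. Covering by closed sets

From now on we work in ZFC. By Solecki's theorem for analytic sets, Cov$(X,\mathcal F)$ holds whenever $X$ has an analytic subset that is not $\mathcal F$-small.

**A reduction.** To prove that (PC) implies Baire class 1 on coanalytic, $\mathbf\Sigma^1_2$ or projective spaces, it suffices to treat real functions on subsets of $2^\omega$ in the same class. This applies both to arbitrary functions and to Borel functions.

Indeed, let $f:X\to Y$ have (PC), with $X\subseteq[0,1]^\omega$. Take a continuous surjection $q:2^\omega\to[0,1]^\omega$. It restricts to a closed map of $X'=q^{-1}(X)$ onto $X$. Given an open $V\subseteq Y$, take a continuous $u:Y\to\mathbb R$ with $V=\{u>0\}$. The function $h=u\circ f\circ q$ on $X'$ is Baire class 1 on compact sets, and is Borel if $f$ is. If $h$ is Baire class 1, then $f^{-1}(V)=q(\{h>0\})$ is $F_\sigma$ in $X$.

**Lemma 3.1.** *Let $X\subseteq\mathcal N$ and let $f:X\to\mathbb R$ have (PC). For rationals $p<q$, let $\mathcal F_{p,q}$ consist of the closed subsets of $\mathcal N$ that miss at least one of $\{f\le p\}$ and $\{f\ge q\}$. If Cov$(X,\mathcal F_{p,q})$ holds for all $p<q$, then $f$ is Baire class 1.*

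*Proof.* Fix $p<q$, and suppose that a $G_\delta$ set $W\subseteq X$ is not $\mathcal F_{p,q}$-small. After removing the union of its small relatively open subsets, we may assume that $W\ne\emptyset$ and that no nonempty relatively open $U\subseteq W$ is small. The closure $\overline U$ of each such $U$ then meets both $\{f\le p\}$ and $\{f\ge q\}$.

For each nonempty $U$ in a countable base of $W$, choose a point in each of these two intersections. Adding these points to $W$ gives a Borel set $Z\subseteq X$. By the Gerlits–Laczkovich theorem, $f|Z$ is Baire class 1. So $Z$ is a countable union of relatively closed sets, each contained in $\{f<q\}$ or in $\{f>p\}$. By the Baire category theorem in $W$, one of them contains a basic set $U$, and hence contains $\overline U\cap Z$. This contradicts the choice of $Z$.

Therefore $X$ is $\mathcal F_{p,q}$-small. From a countable cover of $X$ by members of $\mathcal F_{p,q}$, keep those that miss $\{f\ge q\}$. Their union meets $X$ in a relatively $F_\sigma$ set $E_{p,q}$ with
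$$\{f\le p\}\subseteq E_{p,q}\subseteq\{f<q\}.$$
So $\{f<r\}=\bigcup_{p<q<r}E_{p,q}$ is $F_\sigma$ in $X$ for every real $r$. By symmetry, so is $\{f>r\}$. Hence $f$ is Baire class 1. ∎

The next lemma uses the familiar derivative on the Shoenfield tree, as in the Mansfield–Solovay theorem and in [So]. We may assume that $\emptyset\in\mathcal F$. Let $\mathcal F^\flat$ be the set of trees $J$ on $\omega$ such that $[J]$ is contained in a member of $\mathcal F$.

**Lemma 3.2.** *Let $X\subseteq\mathcal N$ be $\Sigma^1_2(a)$. Suppose that $M$ is an inner model of ZFC with only countably many reals, that $a\in M$, and that $\mathcal F^\flat\cap M\in M$. Then Cov$(X,\mathcal F)$ holds.*

*Proof.* Let $T\in L[a]$ be the Shoenfield tree on $\omega\times\omega_1$ with projection $X$. For a subtree $T'$ and a node $u\in T'$, put
$$c(T',u)=\{x|n: n<\omega,\ (x,y)\in[T']\text{ extends }u\}.$$
Then $[c(T',u)]$ is the closure of the projection of the set of branches through $u$. By absoluteness of well-foundedness, $M$ computes $c(T',u)$ correctly when $T'\in M$.

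Define $T^0=T$ and
$$T^{\xi+1}=\{u\in T^\xi:c(T^\xi,u)\notin\mathcal F^\flat\},$$
and take intersections at limit stages. These sets are trees, since $c(T^\xi,u)$ shrinks as $u$ grows. The recursion can be carried out in $M$, and it stabilizes at a tree $T^\infty$.

Suppose that $T^\infty=\emptyset$. Each $(x,y)\in[T]$ then belongs to $[T^\xi]\setminus[T^{\xi+1}]$ for some $\xi$. So $x\in[c(T^\xi,u)]$ for some $u$ with $c(T^\xi,u)\in\mathcal F^\flat\cap M$. As $\mathcal F^\flat\cap M$ is countable, $X$ is $\mathcal F$-small.

Suppose instead that $T^\infty\ne\emptyset$. Then $c(T^\infty,u)\notin\mathcal F^\flat$ for all $u\in T^\infty$. Start with the root and repeat the following step $\omega$ times: for each node $u$ obtained so far and each $s\in c(T^\infty,u)$, add all nodes of a branch witnessing this. We get a countable subtree $T^*$ with $c(T^*,u)=c(T^\infty,u)$ for all $u\in T^*$.

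The space $[T^*]$ is nonempty and Polish, so its projection is an analytic subset of $X$. If this projection were $\mathcal F$-small, the Baire category theorem in $[T^*]$ would give $u\in T^*$ with $c(T^*,u)\in\mathcal F^\flat$, a contradiction. ∎

**Proof of Theorem B.** The implication (1)⇒(2) is trivial.

(2)⇒(3). Statement (3) is equivalent to the perfect set property for coanalytic sets [J, Theorem 25.38]. So let $A\subseteq\mathcal N$ be a coanalytic set containing no Cantor set. The analytic set $B=\mathcal N\setminus A$ is the projection of a $G_\delta$ set $R\subseteq\mathcal N\times2^\omega$. Form $A^*$ and $B^*$ using this $R$.

Since $B^*$ is Borel, $D=A^*\cup B^*$ is coanalytic. The set $B^*=D\cap(\mathcal N\times Q)$ is $F_\sigma$ in $D$. Its characteristic function on $D$ has (PC), since otherwise Lemma 2.1(b) would yield a Cantor subset of $A$. By (2), $A^*$ is $F_\sigma$ in $D$. By Lemma 2.1(a), $A$ is $F_\sigma$, and therefore countable.

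(3)⇒(1). By the reduction, let $f$ be a real Borel function with (PC) on a $\mathbf\Sigma^1_2$ set $X\subseteq\mathcal N$. Given rationals $p<q$, choose $a$ such that $X$, $\{f\le p\}$ and $\{f\ge q\}$ are $\Sigma^1_2(a)$. Then $\mathcal F_{p,q}^\flat$ is $\Pi^1_2(a)$, so $\mathcal F_{p,q}^\flat\cap L[a]\in L[a]$ by Shoenfield absoluteness. Apply Lemma 3.2 with $M=L[a]$, and then Lemma 3.1. ∎

**Lemma 3.3.** *For every $X\subseteq\mathcal N$, Cov$(X)$ and ODD$(X)$ are equivalent.*

*Proof.* Assume Cov$(X)$, and let $H$ be given. Let $\mathcal F$ consist of the closed sets $F$ for which $F\cap X$ is independent. Since $H$ is box-open, the closure of every independent subset of $X$ belongs to $\mathcal F$. So a subset of $X$ is $\mathcal F$-small iff it is a countable union of independent sets. If $X$ is not small, apply [CMS, Theorem 1.1] to a $G_\delta$ subset that is not small.

Conversely, assume ODD$(X)$, and let $\mathcal F$ be given. We may assume $X\subseteq\bigcup\mathcal F$, since otherwise a singleton witnesses Cov$(X,\mathcal F)$. Let $H$ consist of the sequences in $X$ whose set of cluster points in $\mathcal N$ is contained in no member of $\mathcal F$. These sequences are nonconstant. The set $H$ is box-open, because sequences with $d(x_n,x'_n)<2^{-n}$ for all $n$ have the same cluster points.

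A nonempty set $Z\subseteq X$ is independent iff it is contained in a member of $\mathcal F$. For the nontrivial direction, list each point of a countable dense subset of $Z$ infinitely often.

So the first alternative of ODD$(X)$ makes $X$ small. In the second alternative, no $\varphi(N_s)$ is contained in a member of $\mathcal F$. By the Baire category theorem, the analytic set $\varphi(\mathcal N)$ is then not small. ∎

## 4. Arbitrary functions on a coanalytic space

The following proposition is the main step towards Theorem C. Its construction adapts the classical thin coanalytic set built from theories of levels of $L$. We allow all predicates at once, so that the space does not depend on $S$, and then compare models by least disagreement.

**Proposition 4.1.** *There is a coanalytic set $X_0\subseteq2^\omega$ such that, for every $S\subseteq\mathcal P(\omega)$, some set $b_S\subseteq X_0$ has the following properties.*

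*(a) For each compact $K\subseteq X_0$, the set $K\cap b_S$ is countable and $K\setminus b_S$ is $F_\sigma$.*

*(b) If $b_S$ is countable, so is $\mathcal P(\omega)\cap L[S]$.*

*Proof.* Use the language $\{\in,\dot S\}$, where $\dot S$ is a unary predicate. Let $T_0$ be ZF without Power Set, with Separation and Collection for this language, together with "$V=L[\dot S]$" and "$\dot S$ holds only of subsets of $\omega$". We use three standard facts about relative constructibility.

* $T_0$ has a definable well-ordering of the universe. So, in any model of $T_0$, the elements definable without parameters form an elementary submodel.
* A transitive model $(M,\in,S')$ of $T_0$ of height $\gamma$ has $M=L_\gamma[S']$, and it computes the levels $L_\xi[S']$, $\xi<\gamma$, correctly.
* For $S\subseteq\mathcal P(\omega)$, the structure $\mathfrak M_\gamma=(L_\gamma[S],\in,S\cap L_\gamma[S])$ satisfies $T_0$ whenever $\gamma$ is an uncountable regular cardinal.

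**The space.** The complete consistent extensions of $T_0$ form a closed set $\mathcal T\subseteq2^\omega$. Each $t\in\mathcal T$ has a pointwise definable model $M_t$, unique up to isomorphism. Call a formula $\phi(v)$ a *$t$-definition* if $t\vdash\exists!v\,\phi(v)$, and write $c_\phi$ for the element it defines. Put
$$\phi\mathrel{E_t}\psi\iff\phi,\psi\text{ are $t$-definitions and }t\vdash c_\phi\in c_\psi.$$
The map $t\mapsto E_t$ is continuous, so
$$X_0=\{t\in\mathcal T:E_t\text{ is well-founded}\}$$
is coanalytic. For $t\in X_0$, identify $M_t$ with its transitive collapse $(L_{\gamma(t)}[S_t],\in,S_t)$.

Given $S$, define
$$b_S=\{t\in X_0:S_t=S\cap M_t\}.$$
If $t\in b_S$, then $M_t=\mathfrak M_{\gamma(t)}$, by induction on the levels. So $t\mapsto\gamma(t)$ is a bijection from $b_S$ onto
$$\Gamma=\{\gamma:\mathfrak M_\gamma\text{ is a pointwise definable model of }T_0\}\subseteq\omega_1.$$

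**Proof of (a).** The disjoint union of the relations $E_t$, for $t\in K$, is a well-founded Borel relation on $K\times\omega$. By the boundedness theorem [Ke, 31.1], it has countable rank. So there is $\alpha<\omega_1$ with $\gamma(t)\le\alpha$ for all $t\in K$. In particular, $K\cap b_S$ is countable.

For a formula $\phi$ and a set $x\subseteq\omega$, let $W(\phi,x)$ be the set of $t\in\mathcal T$ such that:

* $\phi$ is a $t$-definition and $t\vdash c_\phi\subseteq\omega$;
* for every $n$, we have $t\vdash n\in c_\phi$ iff $n\in x$;
* $t\vdash\dot S(c_\phi)$ iff $x\notin S$.

This set is closed. For $t\in X_0$, membership in it means that $\phi$ defines $x$ in $M_t$ and that $x\in S_t\triangle S$. So $W(\phi,x)$ misses $b_S$.

Let $t\in K\setminus b_S$. Take the least $\xi<\gamma(t)$ such that $L_\xi[S_t]$ contains an element $x$ of $S_t\triangle S$. The two predicates agree on $L_\eta[S_t]$ for all $\eta<\xi$. By induction, $L_\eta[S_t]=L_\eta[S]$ for all $\eta\le\xi$. Hence $x\in L_\alpha[S]$. Since $x$ is definable in $M_t$, we have shown that
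$$K\setminus b_S=K\cap\bigcup\{W(\phi,x):\phi\text{ a formula},\ x\in\mathcal P(\omega)\cap L_\alpha[S]\}.$$
This is a countable union of closed sets, because $L_\alpha[S]$ is countable.

**Proof of (b).** It suffices to show that every subset of $\omega$ in $L[S]$ belongs to $\bigcup_{\gamma\in\Gamma}L_\gamma[S]$. Take a regular $\theta>\omega_1$ with $\mathcal P(\omega)\cap L[S]\subseteq L_\theta[S]$. Satisfaction for set structures is absolute, so $\Gamma$ is definable without parameters in $\mathfrak M_\theta$. If there were a counterexample, then the least one, $x$, would also be so definable.

Let $t$ be the theory of $\mathfrak M_\theta$. Then $M_t$ is the transitive collapse of the submodel of definable elements. The collapsing map and its inverse fix subsets of $\omega$. Therefore $S_t=S\cap M_t$ and $x\in M_t$. So $\gamma(t)\in\Gamma$ and $x\in L_{\gamma(t)}[S]$, a contradiction. ∎

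**Proof of Theorem C.** Write $x\oplus y=\{2n:n\in x\}\cup\{2n+1:n\in y\}$.

Assume (5). Let $X\subseteq\mathcal N$ be $\Sigma^1_2(a)$ with $a\subseteq\omega$, and let $\mathcal F$ be a family of closed sets. Code trees recursively as subsets of $\omega$, and put
$$S=\{\emptyset\oplus J:J\in\mathcal F^\flat\}\cup\{\{0\}\oplus\{n\}:n\in a\}.$$
Lemma 3.2 applies to $M=L[S]$. So Cov holds for all $\mathbf\Sigma^1_2$ sets.

By Lemma 3.1 and the reduction, the $\mathbf\Sigma^1_2$ version of (3) implies (2), and the coanalytic version implies (1). Clearly (2) implies (1). Lemma 3.3 shows that each version of (4) is equivalent to the corresponding version of (3).

It remains to prove (1)⇒(5). Fix $S$. By Proposition 4.1(a), the characteristic function of $b_S$ on $X_0$ is Baire class 1 on every compact set. By (1), $b_S$ is relatively $F_\sigma$ in $X_0$, and hence coanalytic. It contains no Cantor set, again by Proposition 4.1(a).

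Statement (1) implies Theorem B(2), and therefore the perfect set property for coanalytic sets. So $b_S$ is countable, and Proposition 4.1(b) gives (5).

*The lower bound.* The following argument is in the spirit of Jensen and Solovay [JS]. Assume (5), and let $C\subseteq\omega_1$ be a club. For each $x\subseteq\omega$ coding a well-ordering of $\omega$ of type $\alpha$, choose $F(x)\subseteq\omega$ coding one of type $\min(C\setminus(\alpha+1))$. Put
$$S=\{x\oplus\{n\}:x\in\operatorname{dom}F,\ n\in F(x)\}.$$
Then $L[S]$ is closed under $F$, so $C$ is unbounded in $\delta=\omega_1^{L[S]}$. By (5), $\delta<\omega_1$, and hence $\delta\in C$. Moreover, $\delta$ is a regular cardinal in $L[S]$, and so in $L$.

Thus the regular cardinals of $L$ are stationary in $\omega_1$. Since $\omega_1$ is regular and GCH holds in $L$, the cardinal $\omega_1$ is Mahlo in $L$.

*The upper bound.* After the Lévy collapse of a Mahlo cardinal, ODD$(X)$ holds for all projective $X\subseteq\mathcal N$ by [SS, Theorem 1.4(2)]. Lemmas 3.3 and 3.1 and the reduction give GBT$(X)$ for all projective spaces. ∎

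For example, collapse to $\omega_1$, over $L$, an inaccessible cardinal that is not Mahlo. In the resulting Lévy extension, Baire's theorem holds for all Borel functions on coanalytic spaces, but fails for some function on a coanalytic space.

## 5. The game on arbitrary metric spaces

We prove Theorem D. Let $\rho$ be the metric on $Y$.

**(CO) gives II a winning strategy.** For each $m$, let $(F^m_i)_{i<\omega}$ witness (CO) for $\varepsilon=2^{-m}$. For nonempty $U\subseteq X$, let $i_m(U)$ be the least $i$ with $U\cap F^m_i\ne\emptyset$. In round $n$, II takes the largest $m\le n$ such that
$$U_n\cap\bigcap_{j\le m}F^j_{i_j(U_n)}\ne\emptyset;$$
the value $m=0$ always qualifies. II picks $x_n$ in this set and plays $f(x_n)$.

Suppose that the $U_n$ converge to $x$. Since the sets $F^j_i$ are closed, for each $j$ we eventually have $i_j(U_n)=i_j(\{x\})$. So for each $m$, eventually $x_n\in F^m_{i_m(\{x\})}$. As $x_n\to x$, we get $\limsup_n\rho(f(x_n),f(x))\le2^{-m}$ for every $m$. Thus II wins.

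**A winning strategy for II gives (CO).** Fix $\varepsilon>0$ and a base $\bigcup_k\mathcal B_k$ of $X$, where each $\mathcal B_k$ is a discrete family of nonempty open sets. A *position* is a sequence $p=((k_i,U_i))_{i\le n}$ with $U_i\in\mathcal B_{k_i}$, with $U_0\supseteq\dots\supseteq U_n$, and with $\operatorname{diam}U_i\le2^{-i}$. Write $U_p=U_n$, and let $y_p$ be the strategy's reply. Put
$$X_p=U_p\setminus\bigcup\{U_q:q\text{ extends }p,\ \rho(y_q,y_p)>\varepsilon/2\}.$$

The sets $X_p$ cover $X$. Indeed, if $x$ lay in none of them, repeated extension would give a play converging to $x$ whose replies are not Cauchy. If $x\in X_p$, extending $p$ to a play converging to $x$ shows that $\rho(f(x),y_p)\le\varepsilon/2$. So $\operatorname{diam}f(X_p)\le\varepsilon$.

Write $X_p=\bigcup_jX_{p,j}$ with each $X_{p,j}$ closed. For fixed $j$ and fixed $(k_0,\dots,k_n)$, the corresponding sets $X_{p,j}$ form a discrete family. Their union is therefore closed, and the restriction of $f$ to it has oscillation at most $\varepsilon$. These countably many unions witness (CO).

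**Comparison with Baire class 1.** If $Y$ is separable and $f$ is Baire class 1, we obtain (CO) by pulling back a countable cover of $Y$ by small open balls.

Conversely, assume (CO), with the sets $F^m_i$ as above. For open $V\subseteq Y$, the set $f^{-1}(V)$ is the union over $m$ and $i$ of the interiors of $f^{-1}(V)\cap F^m_i$ relative to $F^m_i$. So it is $F_\sigma$. This proves part 2.

**If (PC) fails, I has a winning strategy.** This is the strategy of [Ca], [Ki] and [N]. By the Baire category theorem, there are a nonempty compact $C\subseteq X$ and an $\varepsilon>0$ such that $\operatorname{diam}f(O)>6\varepsilon$ for every nonempty relatively open $O\subseteq C$.

Player I plays balls $U_n$ with centres $x_n\in C$ and radii at most $2^{-n}$, such that $\overline{U_{n+1}}\subseteq U_n$. If $\rho(y_n,f(x_n))>\varepsilon$, the centre stays fixed. Otherwise I moves it to a point $x_{n+1}\in C\cap U_n$ with $\rho(f(x_{n+1}),f(x_n))>3\varepsilon$.

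By compactness, the balls converge to some $x\in C$. If the centre moves only finitely often, then eventually $\rho(y_n,f(x))>\varepsilon$. Otherwise $\rho(y_n,y_{n'})>\varepsilon$ for any two consecutive moving times $n<n'$. In both cases I wins.

**If (PC) holds, I has no winning strategy.** We need the following claim, which is proved by classical methods.

*Claim. If $f$ has (PC), $(E,d)$ is a complete metric space and $\varphi:E\to X$ is continuous, then $g=f\circ\varphi$ has (CO).*

Fix $\varepsilon>0$. We first show that every nonempty closed $F\subseteq E$ has a nonempty relatively open subset $O$ with $\operatorname{diam}g(O)\le\varepsilon$. If not, choose points $e_s\in F$, for $s\in2^{<\omega}$, with
$$e_{s0}=e_s,\qquad d(e_{s1},e_s)\le2^{-|s|},\qquad\rho(g(e_{s1}),g(e_s))>\varepsilon/2.$$
These points form a totally bounded set, so its closure is compact. Let $K$ be the image of this closure under $\varphi$. Since $e_{s0^k1}\to e_s$ as $k\to\infty$, the oscillation of $f|K$ is at least $\varepsilon/2$ at each $\varphi(e_s)$. These points are dense in $K$, so the same holds everywhere on $K$. This contradicts (PC).

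Now remove such relatively open sets one at a time, taking intersections at limit stages. We get a decreasing transfinite sequence of closed sets $E_\xi$, running from $E$ to $\emptyset$, with $\operatorname{diam}g(E_\xi\setminus E_{\xi+1})\le\varepsilon$. The closed sets
$$H_{\xi,k}=\{e\in E_\xi:d(e,E_{\xi+1})\ge2^{-k}\}$$
cover $E$, where $d(e,\emptyset)=\infty$. For fixed $k$ they are pairwise at distance at least $2^{-k}$. So the sets $\bigcup_\xi H_{\xi,k}$, for $k<\omega$, witness (CO). This proves the claim.

Suppose now that $f$ has (PC) and that $\tau$ is a winning strategy for I. Give $E=(\operatorname{ran}f)^\omega$ the complete first-difference metric. For $y\in E$, let $\varphi(y)$ be the limit of the moves of $\tau$ against $y$. The map $\varphi$ is continuous, because $\varphi(N_{y|n})\subseteq\tau(y|n)$.

By the claim and part 2, II has a winning strategy $\sigma$ in $G(f\circ\varphi)$. Define $y\in E$ recursively by
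$$y_n=\sigma(N_{y|0},\dots,N_{y|n}).$$
The sets $N_{y|n}$ converge to $y$, so $y_n\to f(\varphi(y))$. Thus the play $y$ defeats $\tau$, a contradiction. ∎

## References

[Ca] R. Carroy, *Playing in the first Baire class*, Math. Log. Q. 60 (2014), 118–132.

[CMS] R. Carroy, B. D. Miller, D. T. Soukup, *The open dihypergraph dichotomy and the second level of the Borel hierarchy*, Contemp. Math. 752 (2020), 1–19.

[DT] C. A. Di Prisco, S. Todorčević, *Perfect-set properties in $L(\mathbb R)[U]$*, Adv. Math. 139 (1998), 240–259.

[GL] J. Gerlits, M. Laczkovich, *On barely continuous and Baire 1 functions*, Colloq. Math. Soc. János Bolyai 23 (1980), 493–499.

[J] T. Jech, *Set Theory*, 3rd ed., Springer, 2003.

[JS] R. B. Jensen, R. M. Solovay, *Some applications of almost disjoint sets*, in Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84–104.

[Ka] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.

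[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Ki] V. Kiss, *A game characterizing Baire class 1 functions*, J. Symb. Log. 85 (2020), 456–466.

[N] L. Notaro, *A game for Baire's grand theorem*, arXiv:2301.11805.

[SS] P. Schlicht, D. Sziráki, *The open dihypergraph dichotomy for generalized Baire spaces and its applications*, arXiv:2301.13274.

[So] S. Solecki, *Covering analytic sets by families of closed sets*, J. Symb. Log. 59 (1994), 1022–1031.
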